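\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Finite morphisms to projective space]{Finite morphisms to projective space, the fundamental group scheme and coherent cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth projective variety in positive characteristic. Finite covers of $X$ trivialize the essentially finite vector bundles, and they kill the cohomology classes that violate Kodaira vanishing. We show that in low degrees there is nothing to kill when $X$ has a finite morphism to $\PP^n$ whose codimension and local degrees are small compared with $n$. Nori's fundamental group scheme of $X$ is then trivial. In an explicit range of degrees, linear in $n$, Kodaira--Akizuki--Nakano vanishing holds, and the Hodge, de Rham and integral crystalline cohomology of $X$ are those of $\PP^n$. The morphism may be wild or inseparable, and no lifting is assumed.
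\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth projective variety $X$ of dimension $d$ over $k$. Following Biswas and dos Santos, we consider this condition on a vector bundle over $X$:
\begin{enumerate}
\item[\textbf{(T)}] It becomes trivial on some proper $k$--scheme mapping onto $X$.
\end{enumerate}
They proved in \cite{BdS} that (T) characterizes the essentially finite bundles, that is, the representations of Nori's fundamental group scheme \cite{No}. There is a counterpart in higher degrees. If $L$ is ample and $0<i<d$, then every class in $H^i(X,\OO_X)$ or $H^i(X,L^{-1})$ dies on a finite cover \cite{HH}, \cite{Bh}. On a projective space all these bundles are trivial and all these classes are zero. We ask whether the same holds for varieties that are close to a projective space.

Over $\mathbb C$ the answer is classical. Barth \cite{Ba} treated subvarieties of small codimension. For a branched cover of $\PP^n$ of degree $m$, Gaffney and Lazarsfeld \cite{GL} proved simple connectedness when $m\le n$. Lazarsfeld \cite{La} proved that a smooth such cover has the rational cohomology of $\PP^n$ in degrees at most $n+1-m$. His proof uses Kodaira vanishing to show that the dual of $f_*\OO_X/\OO_{\PP^n}$ is ample, where $f$ is the covering map, and then applies the hard Lefschetz theorem. Neither step is available for cohomology with coefficients of characteristic $p$.

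Let $f:X\longrightarrow\PP^n$ be any finite morphism other than an isomorphism. For $x\in X(k)$, let $A_x$ be the local ring at $x$ of the fibre of $f$. Put
\[
\delta=\max_x\ \dim_k A_x,\qquad r=\max_x\ \dim_k\mathrm{Coker}(df_x).
\]
Then $r\ge1$. If $f$ is surjective, each $A_x$ is a complete intersection, and therefore $2^r\le\delta\le\deg f$.

\begin{dfn}\label{adm}
An integer $t\ge0$ is \emph{admissible} for $f$ if one of the following holds:
\begin{enumerate}
\item[(A)] $(t+r+1)r^2+r(\delta-1)<d$;
\item[(B)] $f$ is surjective and $(t+1)r^2+r(\delta-1)<d$;
\item[(C)] $f$ is surjective, $r=1$ and $t\le d-\delta$.
\end{enumerate}
\end{dfn}

\begin{thm}\label{main1}
If $1$ is admissible for $f$, then every vector bundle on $X$ with property {\rm (T)} is trivial. Equivalently, the fundamental group scheme of $X$ is trivial.
\end{thm}

We deduce this from the degree one case of the following result.

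\begin{thm}\label{main2}
Let $t$ be admissible for $f$.
\begin{enumerate}
\item[(i)] $H^i(X,\Omega_X^j\otimes L^{-1})=0$ for $i+j\le t$ and every ample line bundle $L$ on $X$.
\item[(ii)] The map $f^*:H^i(\PP^n,\Omega^j_{\PP^n})\longrightarrow H^i(X,\Omega^j_X)$ is bijective for $i+j\le t$.
\item[(iii)] In degrees at most $t$, the map $f^*$ is bijective on de Rham cohomology and on crystalline cohomology over $W(k)$. The group $H^{t+1}_{\mathrm{cris}}(X/W(k))$ is torsion free.
\item[(iv)] If $f$ is surjective and $t\ge2$, then $\mathrm{Pic}(X)=\mathbb Z\cdot f^*\OO(1)$.
\end{enumerate}
\end{thm}

\textbf{Remarks:} (a) For a cover of $\PP^n$ of degree $m$, the integer $t$ is admissible as soon as
\[
(t+1)(\log_2m)^2+(m-1)\log_2m<n .
\]
For a cover of degree $m$ of a smooth subvariety $Y\subset\PP^n$ of codimension $c$, one has $\delta\le m$ and $r\le c+\log_2m$. The degree of $Y$ plays no role.

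(b) We do not obtain the full range known over $\mathbb C$. Condition (C), which applies to all double and triple covers, misses Lazarsfeld's range by one. In general we lose a factor $r^2$. We do not know the optimal bounds in characteristic $p$. Some bound is needed, because every $X$ is finite over $\PP^d$ and Kodaira vanishing can fail \cite{Ra}.

(c) By a theorem of Esnault and Mehta \cite{EM}, the conclusion of Theorem \ref{main1} implies that all Nori--semistable bundles on $X$ are trivial.

(d) Theorems of Barth type in characteristic $p$ are known for the \'etale fundamental group \cite{FH}, \cite{GL}, for stratified bundles \cite{Sp}, for the Frobenius--stable part of coherent cohomology \cite{HS}, and for \'etale cohomology \cite{Ly}, \cite{AB}. These invariants do not detect objects killed by Frobenius, which are our concern here. For hypersurfaces and complete intersections, see \cite{BH}, \cite{Lan} and \cite{Bas} on fundamental group schemes, and \cite[\S5]{ABM} on Hodge cohomology.

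\medskip
In the proof we do not establish any positivity of $f_*\OO_X$ on the whole of $\PP^n$. We find a complete subvariety $\Sigma\subset X$ of small codimension along which the algebras $A_x$ are all isomorphic. Along $\Sigma$, the relations of these algebras form a subbundle of $\Omega_{\PP^n}$, which is negative. An argument with the automorphism group of $A_x$ transfers enough of this negativity to the generators. This gives vanishing on finite covers of $\Sigma$, and a restriction theorem turns it into vanishing on $X$ itself.

Several ideas are borrowed. The use of totally ramified points comes from \cite{GL}, and the stratification by local algebras from Mather \cite{Ma}. Bhatt and de Jong \cite{BdJ} used absolute integral closures to prove Lefschetz theorems. Frobenius pull--backs of resolutions are used as in Peskine--Szpiro \cite{PS}, and ranges of the shape ``dimension divided by codimension'' go back to Faltings \cite{Fa}.

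\subsection{Notation and conventions}

Varieties are integral. We write $\PP=\PP^n$, $V=H^0(\PP,\OO(1))$ and $c=n-d$. On a scheme over $\PP$, the symbol $\OO(1)$ denotes the pull--back of $\OO_\PP(1)$. The \emph{corank} of a subbundle is the rank of the quotient. The letter $q$ denotes a power of $p$, and $\Fr_q$ is the corresponding power of the absolute Frobenius morphism.

\emph{Torsors.} Let $G$ be a smooth linear algebraic group and $\mathcal P$ a $G$--torsor over a variety. A rational $G$--module $M$ has an associated flat quasi--coherent sheaf $M_{\mathcal P}$, and $M\longmapsto M_{\mathcal P}$ is an exact tensor functor. The Frobenius twist $M^{(q)}$ is the submodule of $q$--th powers in $\Sym^qM$. It satisfies $(M^{(q)})_{\mathcal P}=\Fr_q^*(M_{\mathcal P})$.

\section{Cohomology up to finite covers}

\subsection{The absolute integral closure}

Let $\Sigma$ be a projective variety of dimension $s\ge1$ with a finite morphism $g:\Sigma\longrightarrow\PP$. Let $\Sigma^+$ be its normalization in an algebraic closure of its function field. For a bounded complex $\mathcal F$ of flat quasi--coherent sheaves on $\Sigma$, we write $H^i(\Sigma^+,\mathcal F)$ for the hypercohomology of its pull--back. It is the direct limit of the corresponding groups on the finite covers of $\Sigma$.

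We use the theorem of Hochster and Huneke \cite{HH} in the form given in \cite[\S7]{Bh}:
\begin{equation}\label{hh}
H^i(\Sigma^+,N^{-1})=0\quad\text{for $i<s$ and every ample line bundle $N$.}
\end{equation}
Since Frobenius is an automorphism of $\Sigma^+$, for every vector bundle $W$ on $\Sigma$ there are also isomorphisms of groups
\begin{equation}\label{frob}
H^i(\Sigma^+,W)\cong H^i(\Sigma^+,\Fr_q^*W).
\end{equation}

\begin{dfn}
Let $u\in\mathbb Z$. The complex $\mathcal F$ is \emph{$u$--acyclic} if $H^i(\Sigma^+,\mathcal F(-a))=0$ for all $i\le u$ and all $a\ge0$.
\end{dfn}

Consider an exact triangle $\mathcal F'\to\mathcal F\to\mathcal F''\to$ in which $\mathcal F''$ is $u$--acyclic. Then $\mathcal F$ is $u$--acyclic if and only if $\mathcal F'$ is.

\begin{lem}\label{euler}
If $\mathcal F$ is $u$--acyclic, then so are $\mathcal F\otimes g^*\Sym^j\Omega_\PP$ and $\mathcal F\otimes g^*\Omega^j_\PP$ for all $j\ge0$.
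\end{lem}

\begin{proof}
Use the Euler sequence $0\to\Omega_\PP\to V\otimes\OO(-1)\to\OO\to0$. It embeds $\Sym^j\Omega_\PP$ in $\Sym^jV\otimes\OO(-j)$, with quotient filtered by the $\Sym^b\Omega_\PP$ for $b<j$. It embeds $\Omega^j_\PP$ in $\Lambda^jV\otimes\OO(-j)$, with quotient $\Omega_\PP^{j-1}$. The lemma follows by induction on $j$.
\end{proof}

\subsection{A restriction theorem}

\begin{prp}\label{restr}
Let $C$ be a complex of vector bundles on $\PP$ in degrees $[-b,0]$, and let $u\le s-b$. If $g^*C$ is $u$--acyclic, then $H^i(\PP,C)=0$ for $i\le u$.
\end{prp}

\begin{proof}
The graph $\Gamma\subset\PP\times\Sigma$ of $g$ is the zero scheme of the standard section of $\OO(1)\boxtimes g^*(T_\PP(-1))$. Let $\Gamma_q$ be the zero scheme of the pull--back of this section by $\Fr_q$. It is flat over $\Sigma$. Its ideal $\mathcal I_q$ is resolved by the terms
\[
K_j=\OO(-jq)\boxtimes\Fr_q^*g^*(\Omega_\PP^j(j)),\qquad1\le j\le n,
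\]
of the Koszul complex, and this remains true after base change to $\Sigma^+$.

The bundle $\Omega^j_\PP(j)$ has a left resolution of length $n-j$ by sums of copies of $\OO(-1),\dots,\OO(-(n+1-j))$. By \eqref{hh}, the second factor of $K_j$ therefore has cohomology on $\Sigma^+$ only in degrees $\ge s-n+j$. Take $q$ so large that $C(-jq)$ has cohomology on $\PP$ only in degrees $\ge n-b$, for all $j\ge1$. By the K\"unneth formula, $C\otimes K_j$ has cohomology on $\PP\times\Sigma^+$ only in degrees $\ge s-b+j$. Hence $C\otimes\mathcal I_q$ has cohomology only in degrees $\ge s-b+1$. It follows that
\[
H^i(\PP,C)\longrightarrow H^i(\PP\times\Sigma^+,C\otimes\OO_{\Gamma_q})
\]
is injective for $i\le s-b$.

This map factors through the cohomology of $C\otimes\OO/\mathcal I_\Gamma^{nq}$, because $\mathcal I_\Gamma^{nq}\subset\mathcal I_q$. The latter complex has a finite filtration with quotients $g^*(C\otimes\Sym^j\Omega_\PP)$. By Lemma \ref{euler}, its cohomology over $\Sigma^+$ vanishes in degrees $\le u$.
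\end{proof}

\subsection{Reformulation of Theorems \ref{main1} and \ref{main2}}

Let $C_j$ be the cone of the map $\Omega^j_\PP\longrightarrow f_*\Omega^j_X$. It is a perfect complex on $\PP$. The following statement will be proved in Section \ref{sec4}.

\begin{thm}\label{main3}
Let $t$ be admissible for $f$. There are a projective variety $\Sigma$ of dimension $s>t+c$ and a finite morphism $h:\Sigma\longrightarrow X$ such that, with $g=f\circ h$:
\begin{enumerate}
\item[(i)] the section $\Sigma\longrightarrow X\times_\PP\Sigma$ is a nilpotent thickening;
\item[(ii)] for all $j\ge0$ and all ample $L$ on $X$, the complexes $\mathbf Lg^*f_*(\Omega_X^j\otimes L^{-1})$ and $\mathbf Lg^*C_j$ are $(t-j)$--acyclic.
\end{enumerate}
\end{thm}

\begin{proof}[Proof that Theorem \ref{main3} implies Theorems \ref{main1} and \ref{main2}]
If $W$ is a vector bundle on $X$, then $f_*W$ is Cohen--Macaulay of codimension $c$. Thus $f_*(\Omega_X^j\otimes L^{-1})$ and $C_j$ are represented by complexes of vector bundles in degrees $[-c-1,0]$. Proposition \ref{restr} gives Theorem \ref{main2}(i), and it gives
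\begin{equation}\label{cone}
H^i(\PP,C_j)=0\qquad\text{for }i+j\le t .
\end{equation}
This proves Theorem \ref{main2}(ii).

By \eqref{cone} and the Hodge filtration, the cone of $f^*$ on de Rham cohomology lies in degrees $>t$. The cone of $f^*$ on crystalline cohomology is a perfect complex of $W(k)$--modules whose derived reduction modulo $p$ is the de Rham cone. It is therefore represented by a complex of free modules in degrees $>t$. This proves Theorem \ref{main2}(iii).

We turn to Theorem \ref{main1}. The \'etale part is the argument of \cite{GL}. It uses the connectedness theorem \cite{FH}: if $Y$ and $Y'$ are varieties finite over $\PP$ with $\dim Y+\dim Y'>n$, then $Y\times_\PP Y'$ is connected. Let $Y\to X$ be a connected finite \'etale cover, and let $\Sigma'\to\Sigma$ be a finite surjective morphism from a variety over which it splits. By Theorem \ref{main3}(i), the scheme $Y\times_\PP\Sigma'$ has $\deg(Y/X)$ connected components. As $d+s>n$, we get $Y=X$.

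Now let $E$ have property (T). By \cite[Theorem 1]{BdS}, it is associated to a torsor under a finite group scheme. For large $q$, the bundle $\Fr_q^*E$ is then associated to a torsor under an \'etale group, so it is trivial. It remains to show that a bundle $E'$ is trivial whenever $\Fr_p^*E'$ is. In a trivialization, the canonical connection on $\Fr_p^*E'$ is given by a matrix of global $1$--forms. These vanish by Theorem \ref{main2}(ii) with $t=1$. Hence $E'$ is trivial by Cartier descent.

Finally, let $f$ be surjective and $t\ge2$. The group $\mathrm{Pic}(X)$ is finitely generated, since $H^1(X,\OO_X)=0$. It is torsion free by Theorem \ref{main1}, and it has rank one because the second Betti number of $X$ is $1$. Write $f^*\OO(1)=M^{\ell}$, where $M$ is a generator and $\ell>0$. By Theorem \ref{main3}(i), some fibre of $f$ has only one point, so $\deg f\le\delta\le n$. The bundles $f_*\OO_X$ and $f_*M$ thus have rank at most $n$, and their Chern roots are well defined algebraic integers. By Grothendieck--Riemann--Roch, the roots of the second are those of the first shifted by $1/\ell$. Hence $\ell=1$, which proves Theorem \ref{main2}(iv).
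\end{proof}

\section{Reduction to the case of a constant fibre}

From now on $t$ is admissible. Put $w=r$ if we use condition (A), and $w=0$ if we use (B) or (C).

\subsection{A closed stratum}

\begin{prp}\label{stratum}
There are a local $k$--algebra $A$ and a closed subvariety $\Sigma\subset X$ of dimension $s\ge d-r(\delta-1)$ such that $A_x\cong A$ for all $x\in\Sigma(k)$.
\end{prp}

\begin{proof}
Let $O=k[\tau_1,\dots,\tau_d]/(\tau)^{\delta+1}$, with maximal ideal $\mathfrak n$, and let $J$ be the affine space $\mathfrak n^{\oplus n}$. The algebraic group $\mathcal K=\GL_n(O)\rtimes\Aut(O)_{\mathrm{red}}$ acts on $J$. Two points $\varphi,\varphi'$ of $J$ lie in the same orbit if and only if $O/(\varphi)\cong O/(\varphi')$. Indeed, such an isomorphism lifts to an automorphism of $O$, and two $n$--tuples generating the same ideal of a local ring differ by an invertible matrix.

Cover $X$ by open sets $X_\alpha$ which have \'etale coordinates and map into standard affine charts of $\PP$. The Taylor expansion of $f$ defines morphisms $j_\alpha:X_\alpha\to J$ with $O/(j_\alpha(x))\cong A_x$. For a closed $\mathcal K$--stable subset $Y\subset J$, the sets $j_\alpha^{-1}(Y)$ agree on overlaps. They define a closed subset $X_Y\subset X$.

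Choose $Y$ minimal with $X_Y\ne\emptyset$, and let $\varphi=j_\alpha(x)$ for some $x\in X_Y$. By minimality, $Y$ is the closure of $\mathcal K\varphi$, and the boundary of this orbit has empty preimage. Hence all the algebras along $X_Y$ are isomorphic to $A=O/I$, where $I=(\varphi)$.

We bound the codimension of the orbit. Let $v$ be the rank of $df_x$, so that $n-v\le r$. After acting by $\mathcal K$, we may assume that $\varphi=(\tau_1,\dots,\tau_v,\psi)$ with $\psi\in I^{\oplus(n-v)}$. For general $y\in\mathfrak n^{\oplus v}$, there is an automorphism $\alpha_y$ of $O$ which sends $\tau_i$ to $y_i$ for $i\le v$ and fixes the other variables. For general $\psi'\in I^{\oplus(n-v)}$, the tuple $(\tau_1,\dots,\tau_v,\psi')$ generates $I$. The map $(y,\psi')\mapsto(y,\alpha_y(\psi'))$ is injective and takes values in $\mathcal K\varphi$. Since $\dim\mathfrak n/I\le\delta-1$, the orbit has codimension at most $r(\delta-1)$.

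As $J$ is smooth, every irreducible component $\Sigma$ of $X_Y$ has codimension at most $r(\delta-1)$ in $X$.
\end{proof}

Definition \ref{adm} now gives $s>t+c$ in all cases, and
\begin{equation}\label{range}
(t+w+1)r^2<s\qquad\text{in cases (A) and (B).}
\end{equation}
Let $h:\Sigma\to X$ be the inclusion and $g=f\circ h$. Write $Z=X\times_\PP\Sigma=\Spec_\Sigma\,\mathcal A$. Let $\sigma:\Sigma\to Z$ be the section defined by $h$, and let $\mathcal M\subset\mathcal A$ be its ideal.

\begin{lem}\label{total}
We have $\mathcal M^\delta=0$. The sheaf $\mathcal A$ is locally free, and all its closed fibres are isomorphic to $A$.
\end{lem}

\begin{proof}
For $m\ge\delta$, the fibre of $\mathcal A/\mathcal M^m$ at $x$ is $A_x$. As $\Sigma$ is reduced, these sheaves are locally free of rank $\dim A$. Hence $\mathcal M^\delta=\mathcal M^{2\delta}$, so $\mathcal M^\delta$ defines a nonempty open and closed subscheme of $Z$. Since $d+s>n$, the scheme $Z$ is connected by \cite{FH}.
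\end{proof}

\subsection{Generators and relations}

Let $\mathfrak m$ be the maximal ideal of $A$, and let $H$ be the identity component of $\Aut(A)_{\mathrm{red}}$. In terms of the cotangent complex, consider the $H$--modules
\[
U=H^0(\mathbb L_{A/k}\otimes^{\mathbf L}_Ak)=\mathfrak m/\mathfrak m^2,\qquad R=H^{-1}(\mathbb L_{A/k}\otimes^{\mathbf L}_Ak).
\]
If $A=k[x]/\mathfrak a$, where the variables $x=(x_i)$ map to a basis of $U$, then $R=\mathfrak a/(x)\mathfrak a$.

The differential of $f$ has constant rank along $\Sigma$. So there are exact sequences of vector bundles
\begin{equation}\label{seq}
0\to\mathcal R\to g^*\Omega_\PP\to\mathcal J\to0,\qquad
0\to\mathcal J\to h^*\Omega_X\to\mathcal U\to0,
\end{equation}
with $\mathrm{rank}\,\mathcal R\le r$. In particular $\mathcal R(1)$ is a subbundle of $V\otimes\OO_\Sigma$.

\begin{prp}\label{torsor}
After replacing $\Sigma$ by a finite cover, there is an $H$--torsor $\mathcal P_0$ over $\Sigma$ with $\mathcal A=A_{\mathcal P_0}$, $\mathcal M=\mathfrak m_{\mathcal P_0}$ and $\mathcal U=U_{\mathcal P_0}$. Moreover, there is a surjection $\mathcal R\longrightarrow R_{\mathcal P_0}$.
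\end{prp}

\begin{proof}
Let $e=\dim A$. A local basis of $\mathcal A$ defines a morphism to the scheme of algebra structures on $k^e$. Since $\Sigma$ is reduced, this morphism factors through the orbit $\GL_e/\Aut(A)$. Thus $\mathrm{Isom}(A\otimes\OO_\Sigma,\mathcal A)$ is a torsor under the group scheme $\Aut(A)$. Its quotient by $H$ is finite and surjective over $\Sigma$. Replace $\Sigma$ by a reduced irreducible component of this quotient that dominates it. This produces $\mathcal P_0$.

The scheme $\mathcal P_0$ is reduced, so over it the section $\sigma$ is given by $A\to k$. This identifies $\mathcal M$ and $\mathcal U=\mathcal M/\mathcal M^2$. By flat base change it also gives $R_{\mathcal P_0}=H^{-1}(\mathbf L\sigma^*\mathbb L_{Z/\Sigma})$. We compute this sheaf from the embedding $Z\subset X\times\Sigma$, with ideal $\mathcal I_Z$, and obtain
\[
R_{\mathcal P_0}=\mathrm{Ker}\bigl(\sigma^*(\mathcal I_Z/\mathcal I_Z^2)\longrightarrow h^*\Omega_X\bigr).
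\]
As $Z$ is the inverse image of the diagonal of $\PP\times\PP$, there is a surjection $g^*\Omega_\PP\to\sigma^*(\mathcal I_Z/\mathcal I_Z^2)$. Its composite with the map above is the codifferential of $f$. Hence $\mathcal R$ surjects onto $R_{\mathcal P_0}$.
\end{proof}

We keep the notation $\Sigma$, $h$, $g$ for this finite cover. The next lemma will let us pass from the relations to the generators.

\begin{lem}\label{weights}
Let $\nu:\mathbb G_m\to H$ be a cocharacter and let $\gamma\ge0$. If all weights of $\nu$ on $R$ are at least $\gamma$, then all its weights on $U$ are at least $\gamma/\delta$.
\end{lem}

\begin{proof}
The cocharacter grades $A$. Choose the generators $x_i$ homogeneous, and choose homogeneous polynomials $\phi_j\in\mathfrak a$ giving a basis of $R$. By Nakayama's lemma, $A=k[[x]]/(\phi_j)$.

Suppose that some $x_i$ has weight less than $\gamma/\delta$. Then $x_i^a$ has weight less than $\gamma$ for $1\le a\le\delta$, so these monomials occur in no $\phi_j$. Setting the other variables equal to zero, we get a surjection $A\to k[x_i]/(x_i^{\delta+1})$. This contradicts $\dim A\le\delta$.
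\end{proof}

\section{Vanishing along the stratum (conclusion of proof)}\label{sec4}

\subsection{A vanishing theorem for associated bundles}

We begin with a form of Serre vanishing that is uniform in affine parameters. Let $T=\Spec_\Sigma\bigoplus_{a\ge0}\OO(-a)$.

\begin{lem}\label{serre}
Let $\pi:T\times\mathbb A^m\to\Sigma$ be the projection. Let $\mathcal F$ be a coherent sheaf on $T\times\mathbb A^m$ that is flat over $\Sigma$ and locally has a free resolution of length at most $b$. Then there is an integer $a_0$ such that
\[
H^i(\Sigma^+,\pi_*\mathcal F(-a_0)\otimes N^{-1})=0
\]
for all $i<s-b$ and all nef line bundles $N$ on $\Sigma$.
\end{lem}

\begin{proof}
The line bundle $\pi^*\OO(1)$ is ample, so $\mathcal F$ has a left resolution of length $b$ by vector bundles. By flatness it stays exact over $\Sigma^+$. We may therefore assume that $\mathcal F$ is a vector bundle and $b=0$.

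Dualizing a resolution of $\mathcal F^\vee$, we get a locally split resolution $0\to\mathcal F\to\mathcal L^0\to\mathcal L^1\to\cdots$ by finite sums of line bundles $\pi^*\OO(l)$. The sheaf $\pi_*\pi^*\OO(l)$ is a direct sum of line bundles $\OO(l')$ with $l'\le l$. By \eqref{hh}, it suffices to take $a_0$ larger than every $l$ occurring in $\mathcal L^0,\dots,\mathcal L^s$.
\end{proof}

\begin{prp}\label{vanish}
Let $G$ be a smooth connected linear algebraic group and $\mathcal P$ a $G$--torsor over $\Sigma$. Let $E$ and $E'$ be finite dimensional $G$--modules with $\dim E\le r$, and let $\chi$ be a character of $G$. Assume that:
\begin{enumerate}
\item[(a)] $\chi_{\mathcal P}=\OO(-1)$;
\item[(b)] for each composition factor $E_\lambda$ of $E$, the dual of $(E_\lambda)_{\mathcal P}$ has the form $\mathcal S_\lambda/\mathcal S'_\lambda$, where $\mathcal S'_\lambda\subset\mathcal S_\lambda$ are subbundles of corank at most $r$ in a trivial bundle;
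\item[(c)] every cocharacter of $G$ with nonnegative weights on $E\oplus\chi$ has nonnegative weights on $E'$.
\end{enumerate}
Let $M$ be a subquotient of a finite sum of tensor powers of $E\oplus\chi\oplus E'$, and let $N$ be an ample line bundle on $\Sigma$. If $u\ge0$ and $(u+1)r^2<s$, then
\[
H^i(\Sigma^+,M_{\mathcal P}\otimes N^{-1})=0\qquad\text{for }i\le u .
\]
\end{prp}

\begin{proof}
It suffices to treat simple $M$. We may then replace $E$ and $E'$ by their semisimplifications, and $G$ by its quotient by the unipotent radical. Condition (c) is preserved, because cocharacters of this quotient lift to $G$. So $G$ is reductive and $E=\bigoplus E_\lambda$. Put $r_\lambda=\dim E_\lambda$ and $\rho=\sum r_\lambda^2$.

\emph{Step 1: an algebra of matrix coefficients.} Let $B\subset k[G]$ be the subalgebra generated by the matrix coefficients of $E\oplus\chi\oplus E'$, with $G$ acting by right translation. The coefficients of the $E_\lambda$ and of $\chi$ define an equivariant homomorphism
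\[
S:=\Sym\Bigl(\chi\oplus\bigoplus E_\lambda^{\oplus r_\lambda}\Bigr)\longrightarrow B
\]
from a polynomial ring in $\rho+1$ variables.

We claim that $B$ is finite over $S$. Otherwise $\Spec\,B\to\Spec\,S$ is not proper. Since the image of $G$ is dense and open in $\Spec\,B$, there is then a point $\xi\in G(k(\!(z)\!))$ whose matrix on $E\oplus\chi$ has entries in $k[[z]]$, while its matrix on $E'$ does not. By the Cartan decomposition \cite[3.3.3]{Ti}, we have $\xi=\xi_1\nu(z)\xi_2$ for a cocharacter $\nu$ and $\xi_1,\xi_2\in G(k[[z]])$. This $\nu$ contradicts (c), and the claim follows.

The ring $B$ is a domain. It is not a field, as $\chi$ is nontrivial by (a). So no maximal ideal of $S$ is associated to $B$. By the Auslander--Buchsbaum formula, $B$ has projective dimension at most $\rho$ over $S$.

\emph{Step 2: vanishing for $B_{\mathcal P}$.} Put
\[
\mathcal S=\bigoplus\mathcal S_\lambda^{\oplus r_\lambda},\qquad\mathcal S'=\bigoplus(\mathcal S_\lambda')^{\oplus r_\lambda},\qquad\mathcal Q=\mathcal S/\mathcal S'.
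\]
Then $\mathcal Q$ has rank $\rho$. The bundles $\mathcal S'$ and $\mathcal S$ have coranks at most $r^2$ and $r^2-\rho$ in a trivial bundle. We identify vector bundles with their total spaces, so that $\Spec_\Sigma S_{\mathcal P}=T\times_\Sigma\mathcal Q$. On this scheme $B_{\mathcal P}$ is a coherent sheaf. It is flat over $\Sigma$ and has Tor--dimension at most $\rho$, as one checks after pulling back to $\mathcal P$.

The map $\mathcal S\to\mathcal Q$ is affine and faithfully flat. The $m$--th term of its \v{C}ech nerve is $\mathcal S_m\cong\mathcal S\oplus(\mathcal S')^{\oplus m}$, a subbundle of corank at most $(m+1)r^2-\rho$ in a trivial bundle. Let $\mathcal B_m$ be the pull--back of $B_{\mathcal P}$ to $T\times_\Sigma\mathcal S_m$. Regarded as a sheaf on the product of $T$ with an affine space, it has Tor--dimension at most $(m+1)r^2$, and it is flat over $\Sigma$.

Faithfully flat descent gives a resolution
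\[
0\longrightarrow B_{\mathcal P}\longrightarrow\mathcal B_0\longrightarrow\mathcal B_1\longrightarrow\cdots
\]
of sheaves on $\Sigma$, which stays exact on $\Sigma^+$. If $i,m\ge0$ and $i+m\le u$, then $i+(m+1)r^2\le(u+1)r^2<s$. We apply Lemma \ref{serre} to $\mathcal B_0,\dots,\mathcal B_u$ and obtain $a_0$ such that
\begin{equation}\label{Bvan}
H^i(\Sigma^+,B_{\mathcal P}(-a_0)\otimes N_0^{-1})=0\quad\text{for $i\le u$ and all nef $N_0$.}
\end{equation}

\emph{Step 3: the general case.} Consider the $G$--modules whose matrix coefficients lie in $B$. This class is stable under sums, tensor products and subquotients. It contains $M^{(q)}$ for every $q$. It also contains $B$, because the comultiplication of $k[G]$ maps $B$ into $B\otimes B$. The coaction embeds any module of the class in a direct sum of copies of $B$. Hence every module of the class has a right resolution by such sums, and \eqref{Bvan} holds for it with the same $a_0$.

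Choose $q$ so large that $N_0=N^q(-a_0)$ is nef. Then $\Fr_q^*(M_{\mathcal P}\otimes N^{-1})=(M^{(q)})_{\mathcal P}(-a_0)\otimes N_0^{-1}$ has no cohomology on $\Sigma^+$ in degrees $\le u$. We conclude by \eqref{frob}.
\end{proof}

\subsection{Application to the fibre algebra}

Let $\mathcal R_1$ be the kernel of $\mathcal R\to R_{\mathcal P_0}$, and let $b$ be its rank. Put $G=H\times\GL_b\times\mathbb G_m$. Let $\mathcal P$ be the product of $\mathcal P_0$ with the frame bundles of $\mathcal R_1$ and $\OO(-1)$. Denote by $R_1$ and $\chi$ the standard representations of the last two factors. We say that a $G$--module has \emph{degree $a$} if it is a subquotient of $(U\oplus R\oplus R_1)^{\otimes a}$.

\begin{dfn}
A vector bundle on $\Sigma$ is \emph{negative} if it is an iterated extension of bundles $M_{\mathcal P}\otimes N^{-1}$, where $M$ has some degree $a\ge0$, the line bundle $N$ is nef, and either $a>0$ or $N$ is ample.
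\end{dfn}

Negative bundles are stable under tensor products. For $j\ge1$, the bundles
\[
\OO(-j),\qquad\Lambda^j\mathcal R,\qquad\Lambda^j\mathcal U,\qquad\Sym^j\mathcal U,\qquad\mathcal M^j/\mathcal M^{j+1}
\]
are negative.

\begin{cor}\label{neg}
Negative bundles are $(t+w)$--acyclic.
\end{cor}

\begin{proof}
In case (C) we have $A=k[x]/(x^e)$ with $e=\deg f\ge2$. Then $\mathcal R_1=0$ and $\mathcal R\cong\mathcal U^{e}$. The line bundle $\mathcal R^{-1}$ is a quotient of $V^\vee\otimes\OO(1)$, so it is ample. Negative bundles are thus iterated extensions of inverses of ample line bundles. As $t<s$, the result follows from \eqref{hh}.

In cases (A) and (B), fix $q\ge\delta$. We apply Proposition \ref{vanish} with $u=t+w$, which is allowed by \eqref{range}, and with
\[
E=(R\oplus R_1)\otimes\chi^{-1},\qquad E'=U^{(q)}\otimes\chi^{-1}.
\]
The bundles $(E_\lambda)_{\mathcal P}$ are the quotients of a filtration of $\mathcal R(1)\subset V\otimes\OO$ by subbundles. Taking annihilators in $V^\vee\otimes\OO$ gives (b). For (c), suppose that a cocharacter has weight $\gamma\ge0$ on $\chi$ and nonnegative weights on $E$. Its weights on $R$ are then at least $\gamma$. By Lemma \ref{weights}, its weights on $E'$ are at least $q\gamma/\delta-\gamma\ge0$.

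Now let $M$, $N$ and $a$ be as in the definition of negative bundles. The module $M'=M^{(q)}\otimes\chi^{-a}$ is a subquotient of $\bigl(E'\oplus(E^{\otimes q}\otimes\chi^{q-1})\bigr)^{\otimes a}$, and
\[
\Fr_q^*(M_{\mathcal P}\otimes N^{-1})=M'_{\mathcal P}\otimes\bigl(N^q(a)\bigr)^{-1}.
\]
The line bundle $N^q(a)$ is ample. By Proposition \ref{vanish} and \eqref{frob}, negative bundles have no cohomology on $\Sigma^+$ in degrees $\le t+w$. Their twists by $\OO(-1)$ are again negative, so the corollary follows.
\end{proof}

\begin{lem}\label{forms}
If $W$ is negative and $j\ge0$, then $W\otimes\Lambda^j\mathcal J$ and $W\otimes h^*\Omega^j_X$ are $(t+w-j)$--acyclic.
\end{lem}

\begin{proof}
We prove the first assertion by induction on $j$. By \eqref{seq}, the kernel of the surjection
\[
W\otimes g^*\Omega_\PP^j\longrightarrow W\otimes\Lambda^j\mathcal J
\]
is filtered by the bundles $W\otimes\Lambda^a\mathcal R\otimes\Lambda^{j-a}\mathcal J$ with $a\ge1$. By induction it is $(t+w-j+1)$--acyclic. The source is $(t+w)$--acyclic by Corollary \ref{neg} and Lemma \ref{euler}. Hence the target is $(t+w-j)$--acyclic.

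The second assertion follows, as $h^*\Omega_X^j$ is filtered by the bundles $\Lambda^a\mathcal U\otimes\Lambda^{j-a}\mathcal J$ with $a\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

For a vector bundle $W$ on $X$, restriction to the section $\sigma$ gives an exact triangle
\begin{equation}\label{tri}
D(W)\longrightarrow\mathbf Lg^*f_*W\longrightarrow h^*W\longrightarrow D(W)[1].
\end{equation}

\begin{lem}\label{fibre}
The complex $D(W)$ is a direct summand of a finite iterated extension of complexes $(h^*W\otimes W')[a]$, with $W'$ negative and $0\le a\le w$.
\end{lem}

\begin{proof}
If $f$ is surjective, then it is flat, and $g^*f_*W$ is a locally free $\mathcal A$--module. In that case $D(W)=\mathcal M\cdot g^*f_*W$. By Lemma \ref{total}, it has a finite filtration with quotients $h^*W\otimes\mathcal M^j/\mathcal M^{j+1}$, $j\ge1$.

Otherwise we are in case (A), and $w=r$. Let $K$ be the pull--back to $X\times\Sigma$ of the Koszul resolution of the graph of $g$. Its term in degree $-a$ is $K_a=\OO(-a)\boxtimes g^*(\Omega_\PP^a(a))$, and
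\[
\mathbf Lg^*f_*W=\mathbf R\,\mathrm{pr}_{\Sigma*}(W\otimes K).
\]
Let $\mathcal I$ be the ideal of $\sigma(\Sigma)$ in $X\times\Sigma$. Filter $K$ by the subcomplexes $F^m$ with terms $\mathcal I^{m-a}K_a$, where nonpositive powers of $\mathcal I$ mean $\OO$. We have $F^0/F^1=\OO_{\sigma(\Sigma)}$, so $D(W)=\mathbf R\,\mathrm{pr}_{\Sigma*}(W\otimes F^1)$.

The quotient $F^m/F^{m+1}$ has terms $g^*\Omega_\PP^a\otimes\Sym^{m-a}h^*\Omega_X$. It is the weight $m$ part of the Koszul complex of the map $g^*\Omega_\PP\to h^*\Omega_X$. By \eqref{seq}, its cohomology in degree $-a$ is
\[
\Lambda^a\mathcal R\otimes\Sym^{m-a}\mathcal U .
\]
This bundle is negative for $m\ge1$, and it vanishes for $a>r$.

By Lemma \ref{total}, the complex $F^1$ is acyclic on the complement $Y$ of $\sigma(\Sigma)$. Deligne's formula \cite{De} for morphisms in the derived category gives
\[
\varinjlim_l\ \mathrm{Hom}(\mathcal I^lK,F^1)=\mathrm{Hom}(K|_Y,F^1|_Y)=0 .
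\]
Since $F^{l+n}\subset\mathcal I^lK\subset F^1$ for $l\ge1$, the inclusion $F^m\to F^1$ is zero in the derived category for large $m$. Thus $F^1$ is a direct summand of $F^1/F^m$, and the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main3}]
We have seen that $s>t+c$, and part (i) is Lemma \ref{total}.

Let $L$ be ample on $X$, so that $h^*L^{-1}$ is negative. By Lemmas \ref{forms} and \ref{fibre}, the complexes
\[
D(\Omega^j_X),\qquad D(\Omega_X^j\otimes L^{-1}),\qquad h^*(\Omega^j_X\otimes L^{-1})
\]
are $(t-j)$--acyclic. By \eqref{tri}, so is $\mathbf Lg^*f_*(\Omega^j_X\otimes L^{-1})$.

Let $C'_j$ be the cone of $g^*\Omega^j_\PP\to h^*\Omega_X^j$. From \eqref{tri} we get an exact triangle
\[
D(\Omega_X^j)\longrightarrow\mathbf Lg^*C_j\longrightarrow C'_j\longrightarrow D(\Omega^j_X)[1].
\]
The cohomology of $C'_j$ in degree $-1$ is filtered by the bundles $\Lambda^a\mathcal R\otimes\Lambda^{j-a}\mathcal J$ with $a\ge1$. Its cohomology in degree $0$ is filtered by the bundles $\Lambda^a\mathcal U\otimes\Lambda^{j-a}\mathcal J$ with $a\ge1$. All of these are $(t-j+1)$--acyclic by Lemma \ref{forms}. Hence $C'_j$ is $(t-j)$--acyclic, and so is $\mathbf Lg^*C_j$. This proves Theorem \ref{main3}, and with it Theorems \ref{main1} and \ref{main2}.
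\end{proof}

\end{document}
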